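\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\dy}{\,\frac{dy}{y}}

\begin{document}

\title{Exact Edge Bounds for Hypergraphs\\ without Subgraphs of Given Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the maximum number of edges in an $n$-vertex $r$-uniform hypergraph with no $(k+1)$-connected subgraph on more than $Ck$ vertices. For all $k\ge r\ge3$ and all $C\ge2$, we determine this number up to an additive constant, and exactly for infinitely many $n$. This answers a question of Carmesin in every uniformity $r\ge 3$. Ma, Xie and Zheng had found the answer for $C\ge 1+(2r)^{1/(r-1)}$ and infinitely many $k$. We also prove, for every $r\ge3$, the hypergraph version of Mader's conjecture proposed by Tian, Lai and Meng: if $n\ge k+k^2/(r-1)$ and there is no $(k+1)$-connected subgraph at all, then the number of edges is at most $\binom nr-\binom{n-k}r+(\frac nk-2)\binom kr$. Equality is attained whenever $k$ divides $n$.
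\end{abstract}

\section{Introduction}

How many edges force a highly connected subgraph? Mader~\cite{Mader72} showed in 1972 that average degree $4k$ forces a $(k+1)$-connected subgraph, even one on more than $2k$ vertices. He later conjectured~\cite{Mader79} that a large $n$-vertex graph with no $(k+1)$-connected subgraph has at most $\frac32(k-\frac13)(n-k)$ edges. Bounds approaching this value were obtained by Yuster~\cite{Yuster}, by Bernshteyn and Kostochka~\cite{BK}, and by Krone~\cite{Krone}. For subgraphs on more than $2k$ vertices, Carmesin~\cite{Carmesin} identified $\frac{10}3k$ as the sharp threshold for the average degree. Krone~\cite{Krone} noted a gap in that argument and gave an inductive proof. His proof yields the asymptotically sharp threshold $(2+c+\frac1{3c})k$ for subgraphs on more than $ck+k$ vertices, for every $c\ge1$.

This paper concerns $r$-uniform hypergraphs with $r\ge3$. Deleting a vertex also deletes every edge that contains it. A hypergraph is \emph{$(k+1)$-connected} if it has at least $k+2$ vertices and cannot be disconnected by deleting at most $k$ of them. Let $F_r(n,k)$ be the maximum number of edges in an $n$-vertex $r$-uniform hypergraph with no $(k+1)$-connected subgraph. Tian, Lai and Meng proposed the following extension of Mader's conjecture, and proved it for $k<r$.

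\begin{conjecture}[Tian, Lai and Meng~\cite{TLM}]\label{conj}
For $k,r\ge2$ and all sufficiently large $n$,
\[
F_r(n,k)\le\binom nr-\binom{n-k}r+\Bigl(\frac nk-2\Bigr)\binom kr .
\]
\end{conjecture}

Carmesin~\cite[Question 8.1]{Carmesin} asked for the hypergraph analogue of his own result. Following Ma, Xie and Zheng~\cite{MXZ}, for $c\ge0$ let $\cF_{c,r}(n,k)$ consist of the $n$-vertex $r$-uniform hypergraphs in which every $(k+1)$-connected subgraph has at most $ck+k$ vertices. Put
\[
f_{c,r}(n,k)=\max_{H\in\cF_{c,r}(n,k)}e(H)-\binom nr+\binom{n-k}r,
\qquad
g^k_{c,r}=\lim_{n\to\infty}\frac{r!\,f_{c,r}(n,k)}{k^{r-1}(n-k)} .
\]
Carmesin's question is the case $c=1$, and Conjecture~\ref{conj} is about $c=0$.

Ma, Xie and Zheng proved that this limit exists for $k\ge r$, which gives $F_r(n,k)$ up to an error of $O(n)$. For $c\ge1$ they proved $g^k_{c,r}\le c^{r-1}+\frac1c\bigl(1-\frac1{2^{r+1}-2}\bigr)$. For $c\ge(2r)^{1/(r-1)}$ they found $g^k_{c,r}$ for infinitely many $k$, and showed that it tends to
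\[
\gamma_{c,r}:=c^{r-1}+\frac1{2c}\Bigl(1-\frac1{2^r-1}\Bigr)
\]
as $k\to\infty$. For $c=1$ they obtained $g^k_{1,r}=2-o_r(1)$ for infinitely many $k$. These results do not determine the value in Carmesin's question for any fixed $r\ge3$.

Our first result gives the exact value for all $c\ge1$ and all $k\ge r\ge3$. Let $\phi$ be the function on $[0,\infty)$ that equals $\binom xr$ at each integer $x$ and is linear between consecutive integers. Put $\sigma=\sum_{i\ge1}\phi(k/2^i)$; only finitely many terms are nonzero.

\begin{theorem}\label{thm:main}
Let $k\ge r\ge3$, $c\ge1$ and $m=\lfloor ck\rfloor$, and define
\begin{equation}\label{eq:lambda}
\lambda=\max_{p\in\{0,1,\dots,k\}}\frac{2\binom mr+2\binom kr+\binom pr-\binom{k-p}r-\sigma}{2(m+p)} .
\end{equation}
Then $f_{c,r}(n,k)\le\lambda(n-k)-\binom kr$ for all sufficiently large $n$, with equality for infinitely many $n$. Moreover $f_{c,r}(n,k)=\lambda n+O_{c,k,r}(1)$, and so $g^k_{c,r}=r!\,\lambda/k^{r-1}$.
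\end{theorem}

In particular, we obtain the precise range in which $\gamma_{c,r}$ is the right answer.

\begin{corollary}\label{cor}
For $r\ge3$ and $c\ge1$,
\[
\lim_{k\to\infty}g^k_{c,r}=\max_{0\le x\le1}\frac{2c^r+2+x^r-(1-x)^r-(2^r-1)^{-1}}{2(c+x)} .
\]
This limit equals $\gamma_{c,r}$ if and only if $\gamma_{c,r}\ge r/2$.
\end{corollary}

For $c=1$ and $r=3$ the maximum is $1.4294\ldots$, whereas $\gamma_{1,3}=10/7$ and the upper bound of~\cite{MXZ} is $27/14$. Our next result settles Conjecture~\ref{conj} for all $r\ge3$.

\begin{theorem}\label{thm:mader}
Let $k\ge r\ge3$ and $n\ge k+k^2/(r-1)$. Then
\[
F_r(n,k)\le\binom nr-\binom{n-k}r+\Bigl(\frac nk-2\Bigr)\binom kr ,
\]
with equality whenever $k$ divides $n$.
\end{theorem}

In the remaining range $0<c<1$ we do not find the exact value. We show that for fixed $r$ and large $k$ it is $1+\Theta_r(c^r)$.

\begin{theorem}\label{thm:between}
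Let $k\ge r\ge3$, $0\le c<1$, $m=\max\{1,\lfloor ck\rfloor\}$ and $q=\lceil k/m\rceil$. Then
\[
\binom kr+\frac37\,\phi\Bigl(\frac kq\Bigr)\le\frac{k^r}{r!}\,g^k_{c,r}\le\binom kr+\binom mr .
\]
\end{theorem}

\subsection{Organization and proof outline}

Both upper bounds are proved by induction along the separator tree of~\cite{Carmesin,MXZ}, which we recall in Section~\ref{sec:tree}. The edges inside a separator are counted on both of its sides, so the task is to show that separators span many edges. As in Krone's treatment of graphs~\cite{Krone}, we strengthen the induction hypothesis so that it controls the sparse vertex sets that may later serve as separators.

Sections~\ref{sec:atoms} and~\ref{sec:large} treat $c\ge1$. The distinction between normal and tiny atoms, and the potential function $h$, are adapted from~\cite{Carmesin,MXZ}. The main new step is an exact analysis of two normal atoms that are glued together along with their attached tiny atoms. It uses the edges that meet a separator and both of its sides, which exist only when $r\ge3$.

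Section~\ref{sec:small} treats $c<1$ by a different method. We share each separator between its sides in proportion to their sizes, and we carry a family of weighted counting inequalities through the induction. Section~\ref{sec:proofs} deduces the upper bounds in the main theorems, and Section~\ref{sec:constr} gives the constructions. Some elementary estimates are deferred to the Appendix.

\section{The separator tree}\label{sec:tree}

Fix $k\ge r\ge3$ and $c\ge0$, and put $m=\max\{1,\lfloor ck\rfloor\}$. Let $\cF=\bigcup_{n>k}\cF_{c,r}(n,k)$. We write $N(x)=\binom xr$ for integers $x\ge0$, and $K=N(k)$. A vertex set is identified with the subgraph it induces. An \emph{anti-edge} is an $r$-set that is not an edge, and $\bar e(X)$ is the number of anti-edges in $X$. For $H\in\cF$ define
\[
t(H)=|V(H)|-k,\qquad s(H)=N(t(H))-\bar e(H),\qquad \Psi(H)=s(H)+K-\lambda t(H).
\]
The constant $\lambda$ will be specified in each section. Note that $f_{c,r}(n,k)$ is the maximum of $s(H)$ over $\cF_{c,r}(n,k)$.

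A \emph{separation} of $H$ is a pair $(A,B)$ such that $A\cup B=V(H)$, the \emph{separator} $S=A\cap B$ has exactly $k$ vertices, $A\setminus S$ and $B\setminus S$ are nonempty, and no edge avoiding $S$ meets both of them. An $r$-set that meets both $A\setminus S$ and $B\setminus S$ is \emph{bonded} if it meets $S$, and \emph{crossing} otherwise. Let $\bar\beta$ be the number of bonded anti-edges.

We call $H$ an \emph{atom} if $t(H)\le m$. If $H\in\cF$ is not an atom, then it has a disconnecting set of at most $k$ vertices, which can be enlarged to exactly $k$ vertices. Thus $H$ has a separation, and both sides belong to $\cF$. Repeating this until only atoms remain produces the separator tree.

\begin{lemma}[cf.~\cite{MXZ}]\label{lem:sep}
For every separation $(A,B)$ of $H$ we have $t(H)=t(A)+t(B)$ and
\[
s(H)=s(A)+s(B)+\bar e(S)-\bar\beta,\qquad \Psi(H)=\Psi(A)+\Psi(B)-e(S)-\bar\beta .
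\]
\end{lemma}

\begin{proof}
There are $N(t(H))-N(t(A))-N(t(B))$ crossing sets, and all are anti-edges. The number of other anti-edges is $\bar e(A)+\bar e(B)-\bar e(S)+\bar\beta$.
\end{proof}

Conversely, suppose that $A,B\in\cF$ intersect in a $k$-set $S$ and agree on $S$. To \emph{glue} them along $S$ is to take their union and add all bonded sets as edges. The result belongs to $\cF$, since each of its $(k+1)$-connected subgraphs lies in $A$ or in $B$.

We next record the properties of $\phi$ that we need. It is convex and nondecreasing, and it vanishes on $[0,r-1]$. For $L>0$ put
\[
\eta=\phi(k/2),\qquad T(L)=L\,\phi(k/L),\qquad h(L)=\frac L2\sum_{i\ge0}\phi\Bigl(\frac k{2^iL}\Bigr).
\]
For an integer $L$, a disjoint union of $L$ cliques on $k$ vertices, with orders differing by at most one, has $T(L)$ edges. Note also that $h(2)=\sigma$.

\begin{lemma}\label{lem:phi}
\begin{enumerate}
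\item[(i)] $\phi(y)\le(y/j)^rN(j)$ for integers $j\ge1$ and reals $0\le y\le j$. Also $\phi(y/2)\le2^{-r}\phi(y)$ for all $y\ge0$.
\item[(ii)] $0\le h(L)\le\frac47T(L)$ and $2h(L)-T(L)=h(2L)$.
\item[(iii)] $h(L)+h(L')-T(L)\le h(L+L')$ whenever $L\le L'$.
\item[(iv)] $h(L)-\eta\le h(L+1)$ whenever $L\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le\varepsilon\le1$ we have $\phi(j-\varepsilon)=(1-r\varepsilon/j)N(j)\le(1-\varepsilon/j)^rN(j)$. As $N(j)/j^r$ is nondecreasing, the first claim of (i) follows. It gives the second claim for integers $y$, and both sides of that claim are linear between integers.

The inequality in (ii) follows from (i), and the identity is immediate. The function $h$ is convex, because $L\mapsto L\phi(x/L)$ is convex for each $x\ge0$. Hence $h(L+L')-h(L')\ge h(2L)-h(L)=h(L)-T(L)$, which is (iii). Finally, $h(3)\ge\sum_{i\ge2}\phi(k/2^i)=h(2)-\eta$, so (iv) follows by convexity.
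\end{proof}

\section{Normal and tiny atoms}\label{sec:atoms}

In this section and the next, $c\ge1$ and $\lambda$ is given by~\eqref{eq:lambda}. Put
\[
\theta=N(m)+K-\lambda m,\qquad \mu=\binom{\lceil k/2\rceil-1}{r-1}.
\]
Thus $\theta$ is the value of $\Psi$ on the complete hypergraph of order $k+m$, and $\mu$ is the left derivative of $\phi$ at $k/2$. The definition of $\lambda$ says that
\begin{equation}\label{eq:theta}
2\theta-2\lambda p+N(p)-N(k-p)\le\sigma\qquad(p=0,1,\dots,k),
\end{equation}
with equality for some $p$.

An integer $a\in[1,m]$ is \emph{tiny} if $N(a)+K-\lambda a>\theta$. An atom $H$ is \emph{tiny} if $t(H)$ is tiny, and \emph{normal} otherwise. The following estimates are proved in the Appendix.

\begin{lemma}\label{lem:num}
\begin{enumerate}
\item[(i)] $\mu\le\lambda$.
\item[(ii)] If $a$ is tiny, then $a\le k/2$ and $N(a)-N(a-1)\le\lambda-\mu$.
\item[(iii)] $\theta+\eta\le\lambda p+N(k-p)$ for $p=0,1,\dots,k$.
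\end{enumerate}
\end{lemma}

If $B$ is a tiny atom with $t(B)=a$ and $S$ is a $k$-set in $B$, then part (ii) and convexity give
\begin{equation}\label{eq:tiny}
\Psi(B)-e(S)=N(a)-\lambda a-\bar e(B)+\bar e(S)\le N(a)-\lambda a-\bar e(B\setminus S)\le-\mu a .
\end{equation}
The next definition describes a normal atom with some tiny atoms attached.

\begin{definition}
A hypergraph $H\in\cF$ is a \emph{block} if $V(H)$ has a partition into \emph{classes} $Q,Y_1,\dots,Y_j$, where $j\ge0$ and each $|Y_i|$ is tiny, such that
\[
\Psi(H)+\bar e(Q)\le\theta+\sum_{i=1}^j\bigl(N(|Y_i|)-\lambda|Y_i|-\bar e(Y_i)\bigr).
\]
We call $Q$ the \emph{core}.
\end{definition}

A normal atom is a block with $Q=V(H)$. If $H$ has a separation into a block $A$ and a tiny atom $B$, then $H$ is a block with the additional class $B\setminus S$, by Lemma~\ref{lem:sep} and~\eqref{eq:tiny}.

\begin{lemma}\label{lem:block}
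Let $H$ be a block with core $Q$, let $S$ be a $k$-set in $H$, and put $p=|S\setminus Q|$. Let $\cC$ be the set of edges in $S$ that lie within a single class, and put
\[
\delta=\bar e(Q)-\bar e(Q\cap S)+\mu\,|V(H)\setminus(Q\cup S)|\ge0 .
\]
Then
\[
\Psi(H)+\delta\le\theta-\lambda p-N(k-p)+|\cC|\le|\cC|-\eta .
\]
\end{lemma}

\begin{proof}
Let $a_i=|Y_i|$ and $y_i=|Y_i\cap S|$, so that $\sum_i y_i=p$. By Lemma~\ref{lem:num}(ii) we have $N(a_i)-N(y_i)\le(\lambda-\mu)(a_i-y_i)$. Hence
\[
N(a_i)-\lambda a_i-\bar e(Y_i)+\mu(a_i-y_i)\le e(Y_i\cap S)-\lambda y_i .
\]
Sum over $i$ and use $-\bar e(Q\cap S)=e(Q\cap S)-N(k-p)$ to get the first inequality. The second is Lemma~\ref{lem:num}(iii).
\end{proof}

\section{Upper bounds for $c\ge1$}\label{sec:large}

A hypergraph with several normal atoms will be compared with one that is covered by a bounded number of cliques. We pay for each missing edge and each uncovered vertex.

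\begin{definition}
Let $L\ge2$ be an integer. An \emph{$L$-frame} of $H$ is a pair $(\cR,U)$, where $\cR$ is a family of $r$-subsets of $V(H)$ and $U\subseteq V(H)$, such that every $X\subseteq V(H)\setminus U$ contains at least $L\phi(|X|/L)$ members of $\cR$. The \emph{cost} of the frame in a set $X$ is the number of anti-edges of $\cR$ inside $X$, plus $\mu|U\cap X|$. Its \emph{total cost} is its cost in $V(H)$. We call $H$ \emph{good} if, for some $L\ge2$, it has an $L$-frame of total cost at most $h(L)-\Psi(H)$.
\end{definition}

Every $H$ with $\Psi(H)\le0$ is good: take $L=|V(H)|$ and $\cR=U=\emptyset$. Since $\phi$ has slope at most $\mu$ on $[0,k/2]$, every $L$-frame and every $k$-set $S$ satisfy
\begin{equation}\label{eq:frame}
e(S)+(\text{cost in }S)\ge L\phi\Bigl(\frac{k-|U\cap S|}L\Bigr)+\mu|U\cap S|\ge T(L).
\end{equation}

The following count is where $r\ge3$ enters this part of the proof.

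\begin{lemma}\label{lem:three}
Let $X,Y,Z$ be disjoint sets with $|X|,|Y|\le|Z|$. The number of $r$-subsets of $X\cup Y$ that meet both $X$ and $Y$ is at most the number of $r$-subsets of $X\cup Y\cup Z$ that meet all three sets.
\end{lemma}

\begin{proof}
A set of the first kind has at least $r-1\ge2$ vertices whose removal leaves it meeting both $X$ and $Y$. Replacing one of them by a vertex of $Z$ gives at least $2|Z|$ sets of the second kind. Each set of the second kind arises in at most $|X|+|Y|\le2|Z|$ ways.
\end{proof}

\begin{lemma}\label{lem:pair}
If $H$ has a separation into two blocks $A$ and $B$, then $H$ is good.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:block} to both sides and the separator $S$, and mark the resulting objects by subscripts. We may assume $p_A\le p_B$. Note that
\[
|\cC_A|+|\cC_B|-e(S)\le|\cC_A\cap\cC_B| .
\]
Put $W=S\cap Q_A\cap Q_B$, $Z=S\setminus W$ and $z=|Z|$, so that $p_B\le z$. The classes of $A$ and $B$ cut $S$ into \emph{cells}, and every edge of $\cC_A\cap\cC_B$ lies within a cell. Apart from $W$, every cell lies in $Z$ and has at most $k/2$ vertices.

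\medskip\noindent\textbf{Case 1: $z\ge k/2$.}
Now all cells have at most $k/2$ vertices. Since $\phi(x)\le2\eta x/k$ on $[0,k/2]$, we get $|\cC_A\cap\cC_B|\le2\eta$. Lemmas~\ref{lem:sep} and~\ref{lem:block} give $\Psi(H)\le|\cC_A\cap\cC_B|-2\eta\le0$, so $H$ is good.

\medskip\noindent\textbf{Case 2: $z<k/2$.}
Put $A^*=Q_A\setminus S$, $B^*=Q_B\setminus S$ and $U=V(H)\setminus(A^*\cup B^*\cup S)$. Let $\cR$ consist of all bonded sets and all $r$-sets inside $A^*\cup W$, inside $B^*\cup W$, or inside $Z$.

We check that $(\cR,U)$ is a $2$-frame. Let $X$ avoid $U$, and let $X_A,X_B,X_W,X_Z$ be its intersections with $A^*,B^*,W,Z$. The definition of $\cR$ is symmetric, so assume $|X_A|\ge|X_B|$. Split $X$ into two parts as follows.
\begin{itemize}
\item If $|X_A|\ge|X_Z|$, use $X_A\cup X_W$ and $X_B\cup X_Z$. An $r$-set within one part belongs to $\cR$ unless it meets both $X_B$ and $X_Z$.
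\item If $|X_A|<|X_Z|$, use $X_Z$ and $X_A\cup X_B\cup X_W$. An $r$-set within one part belongs to $\cR$ unless it lies in $X_A\cup X_B$ and meets both of these sets.
\end{itemize}
In both cases, Lemma~\ref{lem:three} shows that there are at least as many $r$-subsets of $X_A\cup X_B\cup X_Z$ meeting all three sets as there are exceptions. These subsets are bonded, and they lie in neither part. So $X$ contains at least as many members of $\cR$ as there are $r$-sets within the two parts, and this number is at least $2\phi(|X|/2)$.

The total cost of the frame is at most $\delta_A+\delta_B+\bar\beta+\bar e(W)+\bar e(Z)$. Also $|\cC_A\cap\cC_B|\le e(W)+e(Z)$. By Lemmas~\ref{lem:sep} and~\ref{lem:block}, the sum of $\Psi(H)$ and the total cost is therefore at most
\[
2\theta-\lambda(p_A+p_B)-N(k-p_A)-N(k-p_B)+N(k-z)+N(z).
\]
Since $z<k/2$, convexity gives
\[
N(z)-N(p_A)\le\mu(z-p_A),\qquad N(k-p_B)-N(k-z)\ge\mu(z-p_B).
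\]
Hence that sum is at most
\[
2\theta-2\lambda p_A+N(p_A)-N(k-p_A)-(\lambda-\mu)(p_B-p_A),
\]
which is at most $\sigma=h(2)$ by~\eqref{eq:theta} and Lemma~\ref{lem:num}(i).
\end{proof}

\begin{theorem}\label{thm:upper1}
Every $H\in\cF$ is a tiny atom, a block, or good. Consequently $\Psi(H)\le e(X)$ for every $k$-set $X\subseteq V(H)$.
\end{theorem}

\begin{proof}
The second statement follows from the first. For tiny atoms use~\eqref{eq:tiny}, for blocks use Lemma~\ref{lem:block}, and for good hypergraphs use~\eqref{eq:frame} and $h(L)\le T(L)$.

We prove the first statement by induction on the order of $H$. It holds for atoms, so let $t(H)>m$ and take a separation $(A,B)$. The sides cannot both be tiny atoms, as then $t(H)\le k\le m$. If one is a block and the other a tiny atom, then $H$ is a block. If both are blocks, Lemma~\ref{lem:pair} applies. We may therefore assume that $A$ is good, witnessed by an $L$-frame $(\cR,U)$.

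If $B$ is a tiny atom, add $B\setminus S$ to $U$. This increases the total cost by $\mu t(B)$, while $\Psi(H)\le\Psi(A)-\mu t(B)$ by~\eqref{eq:tiny}. So $H$ is good.

If $B$ is a block with core $Q$, add all $r$-subsets of $Q\setminus S$ to $\cR$, and add $B\setminus(Q\cup S)$ to $U$. By the convexity of $\phi$, the result is an $(L+1)$-frame of $H$. The total cost increases by at most the quantity $\delta$ of Lemma~\ref{lem:block}, and $\Psi(B)-e(S)+\delta\le-\eta$. So $H$ is good by Lemma~\ref{lem:phi}(iv).

Finally, let $B$ be good, witnessed by an $L'$-frame. By symmetry assume $L'\le L$. Restrict this frame to $B\setminus S$ and take its union with $(\cR,U)$. By convexity, this is an $(L+L')$-frame of $H$. The restriction saves at least the cost in $S$, which is at least $T(L')-e(S)$ by~\eqref{eq:frame}. Hence the sum of $\Psi(H)$ and the total cost is at most $h(L)+h(L')-T(L')\le h(L+L')$.
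\end{proof}

\section{Upper bounds for $c<1$}\label{sec:small}

In this section $m<k$ and $\lambda=(K+N(m))/k$. We need an interpolation of the binomial coefficients that is smoother than $\phi$.

\begin{lemma}\label{lem:psi}
There is a continuously differentiable, piecewise quadratic function $\psi\ge0$ on $[0,\infty)$ such that $\psi(j)=N(j)$ for all integers $j\ge0$, $\psi$ vanishes on $[0,r-1]$, and $\psi''$ is nonnegative and nondecreasing.
\end{lemma}

\begin{proof}
Since $r\ge3$, the power series
\[
\sum_{j}b_jz^j=\frac{z^{r-1}}{(1-z^2)(1-z)^{r-3}}
\]
has nonnegative coefficients. Put $\psi(x)=\sum_jb_j\max\{x-j,0\}^2$. As $\sum_{i\ge0}i^2z^i=z(1+z)/(1-z)^3$, we obtain $\sum_j\psi(j)z^j=z^r/(1-z)^{r+1}=\sum_jN(j)z^j$. The other properties are clear.
\end{proof}

Define
\[
M(x)=\int_0^x\psi(y)\dy,\qquad G_d(y)=\psi(dy)-yN(d)\quad(y\ge1).
\]
Convexity gives $G_d\ge0$. Given weights $y_v\ge0$ on a set $X$, we write $y(X)=\sum_{v\in X}y_v$ and $y_e=\max_{v\in e}y_v$. Sums over $e$ run over the $r$-subsets of $X$.

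\begin{lemma}\label{lem:weights}
\begin{enumerate}
\item[(i)] If all weights are at most $1$, then $\psi(y(X))\le\sum_ey_e$.
\item[(ii)] If all weights are at most $1$ and $X_1,X_2\subseteq X$ are disjoint, then
\[
\psi(y(X))-\psi(y(X\setminus X_1))-\psi(y(X\setminus X_2))+\psi(y(X\setminus(X_1\cup X_2)))
\le\sum_{e\text{ meets }X_1\text{ and }X_2}y_e .
\]
\item[(iii)] If $|X|\le d$ and $O=\{v\in X:y_v>1\}$, then
\[
\psi(y(X))-\psi(y(X\setminus O))\le\sum_{e\text{ meets }O}y_e+\frac1d\sum_{v\in O}G_d(y_v).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Add the vertices one at a time. If $j$ vertices are present, adding $v$ increases the left side by at most $y_v(\psi(j+1)-\psi(j))=y_v\binom j{r-1}$, by convexity. The right side increases by at least this much.

(ii) Order $X_1$ and $X_2$. The left side telescopes into one term for each pair $(u,v)\in X_1\times X_2$. Let $Y$ consist of $X\setminus(X_1\cup X_2)$, the predecessors of $u$ in $X_1$, and the predecessors of $v$ in $X_2$. As $\psi''$ is nondecreasing, the term for $(u,v)$ is
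\[
\int_0^{y_u}\!\!\int_0^{y_v}\psi''(y(Y)+\xi+\zeta)\,d\zeta\,d\xi
\le y_uy_v\int_0^1\!\!\int_0^1\psi''(|Y|+\xi+\zeta)\,d\zeta\,d\xi
=y_uy_v\binom{|Y|}{r-2}.
\]
Exactly $\binom{|Y|}{r-2}$ sets $e$ have $u$ as their last vertex in $X_1$ and $v$ as their last vertex in $X_2$. Each of them has $y_e\ge y_uy_v$.

(iii) We may assume $O\neq\emptyset$. Raising the weights outside $O$ to $1$ does not decrease the left side and does not change the right side, so assume they equal $1$. Let $x=|X|$. Jensen's inequality gives
\[
\psi(y(X))\le N(x)+\frac1x\sum_{v\in O}\bigl(\psi(xy_v)-N(x)\bigr).
\]
Since $y_e\ge1+\frac1r\sum_{v\in e\cap O}(y_v-1)$, we also have
\[
\sum_{e\text{ meets }O}y_e\ge N(x)-N(x-|O|)+\frac{N(x)}x\sum_{v\in O}(y_v-1).
\]
Subtracting gives the claim with $x$ in place of $d$. For $y\ge1$, the function $\xi\mapsto\psi(\xi y)-y\psi(\xi)$ is convex and vanishes at $0$. Hence $G_x(y)/x\le G_d(y)/d$.
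\end{proof}

We now refine (i) so that anti-edges contribute as little as possible.

\begin{definition}
A \emph{certificate} for $H$ consists of nonnegative piecewise polynomial functions on $[0,1]$, namely $C_e$ for each $r$-set $e\subseteq V(H)$ and $C_v$ for each vertex $v$, with the following properties. Each $C_e$ is nondecreasing and satisfies $C_e(y)\le y$. Each $C_v$ vanishes near $0$. For every $X\subseteq V(H)$ and all weights $y_v\in[0,1]$ on $X$,
\begin{equation}\label{eq:cert}
\psi(y(X))\le\sum_{e\subseteq X}C_e(y_e)+\sum_{v\in X}C_v(y_v).
\end{equation}
Let $\omega_X$ be the sum of the functions belonging to the anti-edges and the vertices of $X$. For $0\le b\le1$ put $I(b)=\int_0^b\omega_{V(H)}(y)\dy$.
\end{definition}

Applying~\eqref{eq:cert} with constant weights on a $k$-set $S$ gives $\omega_S(y)\ge\psi(ky)-y\,e(S)$. Hence
\begin{equation}\label{eq:intS}
\int_a^b\omega_S(y)\dy\ge M(kb)-M(ka)-(b-a)\,e(S)\qquad(0\le a\le b\le1).
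\end{equation}

Let $(A,B)$ be a separation of $H$, and suppose that each side $D\in\{A,B\}$ has a certificate $C^D$. Put $\pi_D=t(D)/t(H)$, so that $\pi_A+\pi_B=1$. Extend the functions to $y>1$ by
\[
C^D_e(y)=y,\qquad C^D_v(y)=G_{t(D)}(y)/t(D).
\]
The extended functions $C_e^D$ are still nondecreasing. For a vertex or $r$-set $x$ of $H$, and $0\le y\le 1$, define
\begin{equation}\label{eq:combine}
C_x(y)=
\begin{cases}
\pi_AC^A_x(y)+\pi_BC^B_x(y)&\text{if $x$ lies in $S$,}\\
\pi_DC^D_x(y/\pi_D)&\text{if $x$ lies in $D$ but not in $S$,}\\
y&\text{if $x$ is bonded,}\\
0&\text{if $x$ is crossing.}
\end{cases}
\end{equation}

\begin{lemma}\label{lem:combine}
The functions~\eqref{eq:combine} form a certificate for $H$.
\end{lemma}

\begin{proof}
Only~\eqref{eq:cert} needs to be checked. Fix $X$ and its weights. For $D\in\{A,B\}$, put $X_D=X\cap(D\setminus S)$ and $O_D=\{v\in X_D:y_v>\pi_D\}$. Let $O=O_A\cup O_B$, and write
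\[
z=y(X\cap S),\qquad \alpha_D=\frac{y(X_D)}{\pi_D},\qquad \alpha'_D=\frac{y(X_D\setminus O_D)}{\pi_D}.
\]
Put $\alpha=\sum_D\pi_D\alpha_D$ and $\alpha'=\sum_D\pi_D\alpha'_D$, so that $y(X)=\alpha+z$. We bound three disjoint groups of terms on the right side of~\eqref{eq:cert}.

First, consider the vertices and $r$-sets that avoid $O$ and lie in $A$ or in $B$. Apply the certificate of $D$ with the weights $y'_v=y_v$ on $X\cap S$ and $y'_v=y_v/\pi_D$ on $X_D\setminus O_D$. Since $y'_e\le y_e/\pi_D$ and $C^D_e$ is nondecreasing, this group contributes at least
\[
\sum_D\pi_D\,\psi(\alpha'_D+z).
\]

Second, consider the $r$-sets that meet both $O$ and $S$. Each is bonded, or lies in a side $D$ and has $y_e>\pi_D$. In either case $C_e(y_e)=y_e$. By Lemma~\ref{lem:weights}(ii), this group contributes at least
\[
\psi(\alpha+z)-\psi(\alpha)-\psi(\alpha'+z)+\psi(\alpha').
\]

Third, consider the vertices of $O$, and the $r$-sets that meet $O$ and lie in $X_A$ or in $X_B$. Apply Lemma~\ref{lem:weights}(iii) to $X_D$, with weights $y_v/\pi_D$ and $d=t(D)$. This group contributes at least
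\[
\sum_D\pi_D\bigl(\psi(\alpha_D)-\psi(\alpha'_D)\bigr).
\]

With $\Delta(x)=\psi(x+z)-\psi(x)$, the three bounds add up to
\[
\psi(\alpha+z)+\Bigl(\sum_D\pi_D\psi(\alpha_D)-\psi(\alpha)\Bigr)+\Bigl(\sum_D\pi_D\Delta(\alpha'_D)-\Delta(\alpha')\Bigr).
\]
Both $\psi$ and $\Delta$ are convex, the latter because $\psi'$ is convex. So both brackets are nonnegative.
\end{proof}

\begin{theorem}\label{thm:upper2}
Every $H\in\cF$, with $t=t(H)$, has a certificate satisfying
\begin{align}
s(H)+I(1)&\le M(t)+N(m),\label{eq:first}\\
\Psi(H)+\frac tk\,I\Bigl(\frac kt\Bigr)&\le\frac tk\,M\Bigl(\frac{k^2}t\Bigr)\qquad\text{if }t\ge k.\label{eq:second}
\end{align}
\end{theorem}

\begin{proof}
We use induction on $t$. For an atom take $C_e(y)=y$ and $C_v=0$, which is a certificate by Lemma~\ref{lem:weights}(i). Then $s(H)+I(1)=N(t)\le N(m)$, and~\eqref{eq:second} is vacuous as $t\le m<k$.

Otherwise take a separation $(A,B)$, and combine the certificates of its sides by~\eqref{eq:combine}. We mark objects belonging to a side $D$ by a superscript, and abbreviate $t(D)$ to $d$. Let $u^D$ be the sum of the extended functions $C_x^D$ over those anti-edges and vertices $x$ of $D$ that do not lie in $S$. Then $u^D+\omega^D_S=\omega^D_D$ on $[0,1]$, and
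\begin{equation}\label{eq:omega}
\omega_{V(H)}(y)=\bar\beta y+\sum_D\pi_D\bigl(\omega^D_S(y)+u^D(y/\pi_D)\bigr).
\end{equation}
For $y>1$ we have
\[
u^D(y)=y\bigl(\bar e(D)-\bar e(S)\bigr)+G_d(y)=\psi(dy)-y\bigl(s(D)+\bar e(S)\bigr).
\]
Therefore, for $b\ge1$,
\begin{equation}\label{eq:tail}
\int_1^bu^D(y)\dy=M(db)-M(d)-(b-1)\bigl(s(D)+\bar e(S)\bigr).
\end{equation}

\medskip\noindent\textbf{Proof of~\eqref{eq:first}.}
Integrate~\eqref{eq:omega} and use~\eqref{eq:tail} with $b=1/\pi_D$. This gives
\[
I(1)=\bar\beta+\sum_D\Bigl(\pi_D\bigl(I^D(1)+M(t)-M(d)\bigr)-(1-\pi_D)\bigl(s(D)+\bar e(S)\bigr)\Bigr).
\]
Adding the formula for $s(H)$ from Lemma~\ref{lem:sep}, we obtain
\[
s(H)+I(1)-M(t)=\sum_D\pi_D\bigl(s(D)+I^D(1)-M(d)\bigr)\le N(m).
\]

\medskip\noindent\textbf{Proof of~\eqref{eq:second}.}
Let $t\ge k$. By~\eqref{eq:omega} we have $\frac tkI(k/t)=\bar\beta+J_A+J_B$, where
\[
J_D=\frac dk\Bigl(\int_0^{k/t}\omega^D_S(y)\dy+\int_0^{k/d}u^D(y)\dy\Bigr).
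\]
By Lemma~\ref{lem:sep}, it is enough to show that each side satisfies
\begin{equation}\label{eq:side}
\Psi(D)+J_D\le\frac dk\,M\Bigl(\frac{k^2}t\Bigr)+(1-\pi_D)\,e(S).
\end{equation}
If $d\ge k$, then~\eqref{eq:intS} gives
\[
J_D=\frac dk\Bigl(I^D\Bigl(\frac kd\Bigr)-\int_{k/t}^{k/d}\omega^D_S(y)\dy\Bigr)
\le\frac dk\Bigl(I^D\Bigl(\frac kd\Bigr)-M\Bigl(\frac{k^2}d\Bigr)+M\Bigl(\frac{k^2}t\Bigr)\Bigr)+(1-\pi_D)\,e(S),
\]
and~\eqref{eq:side} follows from~\eqref{eq:second} for $D$. If $d<k$, then~\eqref{eq:intS} and~\eqref{eq:tail} give
\begin{align*}
J_D&=\frac dk\Bigl(I^D(1)-\int_{k/t}^1\omega^D_S(y)\dy+\int_1^{k/d}u^D(y)\dy\Bigr)\\
&\le\frac dk\Bigl(I^D(1)-M(d)+M\Bigl(\frac{k^2}t\Bigr)\Bigr)+\Bigl(\frac dk-\pi_D\Bigr)e(S)-\Bigl(1-\frac dk\Bigr)\bigl(s(D)+K-e(S)\bigr).
\end{align*}
By~\eqref{eq:first} for $D$, we have $I^D(1)-M(d)\le N(m)-s(D)$. Hence
\[
J_D\le-s(D)-K+\frac dk\bigl(K+N(m)\bigr)+\frac dk\,M\Bigl(\frac{k^2}t\Bigr)+(1-\pi_D)\,e(S).
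\]
The first three terms sum to $-\Psi(D)$, so~\eqref{eq:side} holds.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

We prove the upper bounds here, and the lower bounds in Section~\ref{sec:constr}.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $H\in\cF_{c,r}(n,k)$. Theorem~\ref{thm:upper1} gives $\Psi(H)\le K$, so $e(H)=O(n^{r-1})$. When $n$ is large, a random $k$-set therefore spans less than one edge on average, and some $k$-set $X$ has $e(X)=0$. Applying Theorem~\ref{thm:upper1} to $X$ gives $\Psi(H)\le0$, that is, $s(H)\le\lambda(n-k)-K$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:mader} and~\ref{thm:between}]
Let $c<1$ and $t=n-k\ge k^2/(r-1)$. Then $t\ge k$ and $M(k^2/t)=0$. Since $I\ge0$, inequality~\eqref{eq:second} gives $\Psi(H)\le0$ for all $H\in\cF_{c,r}(n,k)$. Thus
\[
f_{c,r}(n,k)\le\frac{n-k}k\bigl(K+N(m)\bigr)-K .
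\]
This is the upper bound in Theorem~\ref{thm:between}. For $c=0$ we have $N(m)=0$, and the right side is $(\frac nk-2)K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
As $k\to\infty$, the quantity $r!\,\phi(xk)/k^r$ tends to $x^r$ uniformly on bounded intervals. By Lemma~\ref{lem:phi}(i) and dominated convergence, $r!\,\sigma/k^r\to(2^r-1)^{-1}$. The formula now follows from Theorem~\ref{thm:main}.

Its numerator equals $2c\gamma_{c,r}+v(x)$, where $v(x)=1+x^r-(1-x)^r$. So the maximum is $\gamma_{c,r}$ if and only if $v(x)\le2\gamma_{c,r}x$ on $[0,1]$. Since $v(0)=0$ and $v'(x)\le v'(0)=r$, this holds exactly when $2\gamma_{c,r}\ge r$.
\end{proof}

\section{Constructions}\label{sec:constr}

The next lemma is the doubling construction of~\cite{Carmesin,MXZ}, arranged so that it needs no divisibility assumption. A clique may have fewer than $r$ vertices, or none.

\begin{lemma}\label{lem:double}
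Let $\lambda\ge0$, and let $L\ge2$ be an integer. Suppose that $H\in\cF$ satisfies $\Psi(H)\ge h(L)$, and that some $2k$ vertices of $H$ induce a disjoint union of $L$ cliques whose orders differ by at most one. Then $f_{c,r}(n,k)\ge\lambda(n-k)-K$ for infinitely many $n$, and $f_{c,r}(n,k)\ge\lambda n-O(1)$ for all $n>k$.
\end{lemma}

\begin{proof}
List the $2k$ vertices by running cyclically through the cliques, starting with the larger ones. Let $S$ be the first $k$ vertices and $R$ the last $k$. Both sets are distributed as evenly as possible over the cliques, so $e(S)=T(L)$. Glue two copies of $H$ along $S$. The result has $\Psi\ge2h(L)-T(L)=h(2L)$, and the two copies of $R$ induce a disjoint union of $2L$ cliques. So the hypotheses hold with $2L$ in place of $L$.

Repeat this until $L\ge k$. Then $\Psi\ge0$ and $e(S)=0$, so gluing any number of copies along $S$ keeps $\Psi\ge0$. To reach any other order, glue on a bounded number of atoms $S\cup\{v\}$ whose edges are the $r$-sets containing $v$. Each of them decreases $\Psi$ by $\lambda$.
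\end{proof}

\begin{example}[Lower bound in Theorem~\ref{thm:main}]
This is the construction that Ma, Xie and Zheng~\cite{MXZ} used for $c=1$, with the size of the attached atom chosen optimally. Let $p$ give equality in~\eqref{eq:theta}. Take a clique $Q$ of order $k+m$, a $k$-set $S'\subseteq Q$, and a set $Y$ of $p$ new vertices. If $p>0$, glue a clique on $S'\cup Y$ to $Q$ along $S'$. Since $p\le k\le m$, the result belongs to $\cF$. It has $\Psi=\theta+N(p)-\lambda p$.

Let $S$ consist of $Y$ and $k-p$ vertices of $Q\setminus S'$, so that $e(S)=N(p)+N(k-p)$. Gluing two copies along $S$ gives
\[
\Psi=2\theta-2\lambda p+N(p)-N(k-p)=\sigma=h(2).
\]
The two copies of $S'$ induce a disjoint union of two cliques. Lemma~\ref{lem:double} now completes the proof of Theorem~\ref{thm:main}.
\end{example}

\begin{example}[Lower bound in Theorem~\ref{thm:mader}]
This construction is from~\cite{TLM}. Partition the vertices into $k$-sets $V_0,\dots,V_{n/k-1}$. The edges are the $r$-sets that meet both $V_0$ and its complement, and the $r$-sets inside some $V_i$ with $i\ge1$. Then $s=(\frac nk-2)K$. A $(k+1)$-connected subgraph would lie in some $V_0\cup V_i$. It would have at most one vertex in $V_0$, since deleting $V_i$ leaves no edges. So it would have at most $k+1$ vertices, which is impossible.
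\end{example}

\begin{example}[Lower bound in Theorem~\ref{thm:between}]
Put $\lambda=(K+\frac37\phi(k/q))/k$, and note that $q\ge2$. Take disjoint $k$-sets $S'$ and $X$, and split $X$ as evenly as possible into $X_1,\dots,X_q$. Each part has between $1$ and $m$ vertices. Glue the $q$ cliques $S'\cup X_i$ along $S'$. The result belongs to $\cF$, and it has $\Psi=T(q)+K-\lambda k$ and $e(X)=T(q)$.

Gluing $q$ copies of it along $X$ gives
\[
\Psi=T(q)+q(K-\lambda k)=\tfrac47T(q)\ge h(q).
\]
The $q$ copies of $S'$ induce a disjoint union of cliques of order $k$. Choose $2k$ of their vertices as evenly as possible, and apply Lemma~\ref{lem:double}.
\end{example}

\section{Concluding remarks}\label{sec:remarks}

We have determined $g^k_{c,r}$ for all $k\ge r\ge3$, both for $c=0$ and for all $c\ge1$. The assumption $r\ge3$ is used in Lemmas~\ref{lem:three} and~\ref{lem:psi} and in the numerical estimates, and we make no claim about graphs.

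Two questions remain. The first is to find $g^k_{c,r}$ for $0<c<1$. When $m$ divides $k$, Theorem~\ref{thm:between} places $k^rg^k_{c,r}/r!-\binom kr$ between $\frac37\binom mr$ and $\binom mr$, and we do not know the exact value. The second concerns the additive constants. Our bounds are attained for infinitely many $n$, but we have not determined $F_r(n,k)$ exactly when $k$ does not divide $n$.

\section*{Appendix}

\subsection*{Proof of Lemma~\ref{lem:num}}

Lemma~\ref{lem:phi}(i) gives
\[
\eta\le\frac K8,\qquad \eta\le\sigma\le\frac87\eta\le\frac K7,\qquad N(j)\ge\Bigl(\frac{2j}k\Bigr)^r\eta\quad\text{for integers }j\ge\frac k2 .
\]
For $p\in\{0,\dots,k\}$ we write $x=p/k$.

\medskip\noindent\textbf{Part (i).}
Put $b=m/k\ge1$, so that $N(m)\ge b^3K$. Taking $p=0$ in~\eqref{eq:lambda} gives
\begin{equation}\label{eq:lower}
\lambda\ge\frac1k\Bigl(b^2K+\frac{K-\sigma}{2b}\Bigr)\ge\frac{3K-\sigma}{2k}\ge\frac{10K}{7k}.
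\end{equation}
Since $\lceil k/2\rceil-1\le(k-1)/2$, we also have
\begin{equation}\label{eq:mu}
\mu\le2^{1-r}\binom{k-1}{r-1}=\frac r{2^{r-1}}\cdot\frac Kk\le\frac{3K}{4k}.
\end{equation}

\medskip\noindent\textbf{Part (ii).}
Let $\tau=(N(m)-\eta)/(m-k/2)$. By convexity, $\tau\ge2(K-\eta)/k$. We claim that $\lambda\le\tau$. We have
\[
2\tau(m+p)\ge2(N(m)-\eta)+2(K-\eta)(1+2x).
\]
So by~\eqref{eq:lambda} it suffices to show that, for every $p$,
\[
4x(K-\eta)-N(p)+\sigma+N(k-p)\ge4\eta .
\]
Since $N(p)\le xK$, the left side is at least $20x\eta+\eta+N(k-p)$. This is at least $4\eta$ if $x\ge3/20$. Otherwise $N(k-p)\ge1.7^3\eta\ge3\eta$, and the claim follows.

Now let $a$ be tiny. This means that $a<m$ and that the chord of $\phi$ from $a$ to $m$ has slope less than $\lambda$. If $a\ge k/2$, that slope would be at least $\tau$. Hence $a<k/2$, and so $N(a)-N(a-1)\le\mu$.

Suppose that $N(a)-N(a-1)>\lambda-\mu$. Then $\lambda<2\mu$, so~\eqref{eq:lower} and~\eqref{eq:mu} force $r=3$ and $\lambda<\frac{3K}{2k}$. Moreover,
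\[
3\Bigl(\frac ak\Bigr)^2\frac Kk\ge\frac3aN(a)=N(a)-N(a-1)>\Bigl(\frac{10}7-\frac34\Bigr)\frac Kk,
\]
which gives $a>5k/12$. The chord from $a$ to $m$ then has slope at least
\[
\frac{K-N(a)}{k-a}\ge\frac{7K/8}{7k/12}=\frac{3K}{2k}>\lambda,
\]
a contradiction.

\medskip\noindent\textbf{Part (iii).}
By~\eqref{eq:theta}, we have $\theta\le\lambda p+\frac12(N(k-p)+\sigma)$. So the claim holds whenever $N(k-p)\ge\frac{22}7\eta$. This covers $k=r=3$, where $\eta=0$. It also covers $r\ge4$ with $x\le1/3$, since $(4/3)^4>22/7$.

For the other cases we use~\eqref{eq:theta} at $0$, which gives $\theta\le\frac12(K+\sigma)$. By~\eqref{eq:lower}, we have $\lambda p\ge x(3K-\sigma)/2$. Hence it suffices to prove
\begin{equation}\label{eq:last}
\frac{3x-1}2\,K+N(k-p)\ge\frac{11+4x}7\,\eta .
\end{equation}

\emph{Case 1: $x\ge1/2$.} The left side is at least $4(3x-1)\eta$, which is enough.

\emph{Case 2: $1/3\le x<1/2$.} The left side is at least $\bigl(4(3x-1)+8(1-x)^3\bigr)\eta$. The coefficient is increasing for $x\ge1/3$, so it is at least $64/27>13/7$.

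\emph{Case 3: $x<1/3$, $r=3$ and $k\ge4$.} A direct calculation for each parity of $k$ gives $\eta\le\frac{k-3}{8k}K$. So the right side of~\eqref{eq:last} is at most $2\eta\le(\frac14-\frac3{4k})K$. On the other hand,
\[
\frac{N(k-p)}K=(1-x)\Bigl(1-x-\frac x{k-1}\Bigr)\Bigl(1-x-\frac{2x}{k-2}\Bigr)
\ge(1-x)^3-\frac{6x(1-x)^2}k\ge(1-x)^3-\frac8{9k}.
\]
The minimum of $(1-x)^3+\frac32x$ on $[0,1]$ is $\frac32-\frac1{\sqrt2}$. Hence the left side of~\eqref{eq:last} is at least $(1-\frac1{\sqrt2}-\frac8{9k})K$, which exceeds $(\frac14-\frac3{4k})K$ for $k\ge4$. \qed

\begin{thebibliography}{9}

\bibitem{BK}
A. Bernshteyn and A. Kostochka, On the number of edges in a graph with no $(k+1)$-connected subgraphs, \emph{Discrete Math.} 339 (2016), 682--688.

\bibitem{Carmesin}
J. Carmesin, Large highly connected subgraphs in graphs with linear average degree, arXiv:2003.00942.

\bibitem{Krone}
M. Krone, Sufficient average degree conditions for the existence of large highly connected subgraphs, arXiv:2511.08256.

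\bibitem{MXZ}
J. Ma, S. Xie and Z. Zheng, Hypergraphs without subgraphs of given connectivity, arXiv:2604.17038.

\bibitem{Mader72}
W. Mader, Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend gro{\ss}er Kantendichte, \emph{Abh. Math. Sem. Univ. Hamburg} 37 (1972), 86--97.

\bibitem{Mader79}
W. Mader, Connectivity and edge-connectivity in finite graphs, in \emph{Surveys in Combinatorics} (B. Bollob\'as, ed.), Cambridge University Press, 1979, 66--95.

\bibitem{TLM}
Y. Tian, H.-J. Lai and J. Meng, On the sizes of vertex-$k$-maximal $r$-uniform hypergraphs, \emph{Graphs Combin.} 35 (2019); arXiv:1808.00455.

\bibitem{Yuster}
R. Yuster, A note on graphs without $k$-connected subgraphs, \emph{Ars Combin.} 67 (2003), 231--235.

\end{thebibliography}

\end{document}
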